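# A greedy proof that rational subset currents are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kapovich–Nagnibeda theorem that multiples of counting currents are dense in the space of subset currents on a free group. The connected approximating graph is built directly, from one maximal partial matching and one extra cycle. No rational approximation in a polyhedron, finite covers or surgery are needed. The proof also gives more: at each fixed radius, every subset current is within a uniformly bounded error of a single counting current. We include short proofs of Kapovich's two theorems on integral weights.

## 1. Introduction

Let $F$ be a free group of finite rank $N\ge2$. Let $\mathfrak C$ be the space of closed subsets of $\partial F$ with at least two points, with the Hausdorff topology. A *subset current* is an $F$-invariant Borel measure on $\mathfrak C$ that is finite on compact sets. Subset currents carry the weak-* topology. A nontrivial finitely generated subgroup $H\le F$, with limit set $\Lambda(H)$, has the *counting current*
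$$\eta_H=\sum_{gH\in F/H}\delta_{g\Lambda(H)}.$$
This is the form used in [Sa]. It agrees with the definition in [KN, Ka], because the stabilizer of $\Lambda(H)$ is the commensurator of $H$.

**Theorem 1** ([KN, Theorem 5.8], [Ka, Theorem 5.1]). *The currents $c\,\eta_H$, with $c\ge0$ and $H\le F$ nontrivial and finitely generated, are dense in the space of subset currents.*

### Previous proofs

Kapovich and Nagnibeda [KN] used the theorem of Bowen [Bo1, Bo2] and Elek [El] that unimodular random trees are limits of finite graphs. Other proofs of that theorem appear in [BLS, BCa]. Kapovich [Ka] then gave a direct proof of Theorem 1, the simplest earlier one I know. It has three steps.

1. Approximate the weights of the current by a rational point of the polyhedron defined by the switch equations, and clear denominators.
2. Realize the resulting integer weights by a finite, possibly disconnected graph, by matching half-edges. This is the *integral weight realization theorem*.
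3. Approximate the resulting sum of counting currents by a multiple of a single one. This step is quoted from [KN, Proposition 5.2], where it is proved by surgery on large finite covers.

Sasaki [Sa, Section 8] also treats free groups through rational approximation and integral realization, and extends Theorem 1 to surface groups.

### What is new

We remove steps 1 and 3. We round each weight separately, which may violate the switch equations. We then match half-edges greedily under one rule: *every component must keep two unmatched half-edges*. Only boundedly many half-edges are left over, and we attach them all to one cycle. This absorbs the rounding errors and makes the graph connected at the same time.

The argument proves a stronger statement, which to my knowledge is new. Fix a basis of $F$, and let $[K]$ denote the cylinder set of a pattern $K$, as defined in Sections 2 and 3.

**Theorem 2.** *For each $r\ge2$ there is a constant $C_r$, depending only on $N$ and $r$, with the following property. For every subset current $\mu$ there is a nontrivial finitely generated $H\le F$ such that*
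$$\sum_{K\text{ of radius }r}\bigl|\mu[K]-\eta_H[K]\bigr|\le C_r .$$

Theorem 1 follows by applying this to large multiples of $\mu$.

Matching half-edges according to the neighbourhoods they see is not new: see [Bo1, Bo2, El, Ka, BCa]. An induction like that in Lemma 3 appears in [BCo, Lemma 2.2]. The new ingredients are the greedy rule (Lemma 4) and its combination with the closing cycle. From the literature we use only the standard descriptions of closed boundary sets by subtrees and of subgroups by folded graphs.

Section 5 proves the other two theorems of [Ka], for arbitrary markings. They are not needed for Theorems 1 and 2.

## 2. Gluing stars

Let $\Gamma$ be a finite connected graph without vertices of degree one, with an identification $F=\pi_1(\Gamma)$, and let $X$ be its universal cover. A *letter* is an oriented edge of $\Gamma$. A *word* is a reduced edge path in $\Gamma$, possibly of length zero. For Theorems 1 and 2 we only need the case where $\Gamma$ is a rose, so that words are the elements of $F$.

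A *$\Gamma$-graph* is a graph with a morphism to $\Gamma$, which labels its oriented edges by letters. It is *folded* if the edges leaving each vertex have distinct labels. A *core graph* is a nonempty finite folded $\Gamma$-graph, not necessarily connected, with all degrees at least two.

Fix $r\ge2$. For a vertex $v$ of a folded graph, let $L(v)$ be the set of words that can be read along paths starting at $v$. Let $L_r(v)$ consist of those of length at most $r$.

A *pattern* of radius $r$ is a set $K$ of words of length at most $r$, with a common initial vertex, such that:

- $K$ is closed under taking prefixes and contains at least two letters;
- every word in $K$ of length less than $r$ is a proper prefix of a word in $K$.

A *colour* is a triple $c=(x,P,Q)$, where $x$ is a letter and $P,Q$ are sets of words of length less than $r$. Its *opposite* is $\bar c=(x^{-1},Q,P)$, which differs from $c$. There are finitely many patterns and colours.

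A *star of type $K$* is a vertex, lying over the initial vertex of $K$, with one outgoing half-edge labelled $x$ for each letter $x\in K$. This half-edge gets the colour $(x,P,Q)$, where
$$P=\{w\in K: |w|<r,\ w\text{ does not begin with }x\},\qquad Q=\{w: xw\text{ is reduced and lies in }K\}.$$
Thus $P$ and $Q$ record what lies behind and ahead of the half-edge, to depth $r-1$.

A *gluing* of a finite family of stars is a set of disjoint pairs of half-edges with opposite colours. Each pair is fused into an edge. The remaining half-edges are *free*. The centres of the stars are called *old* vertices, and $K_v$ denotes the type of the old vertex $v$.

A *completion* of a gluing is a folded $\Gamma$-graph obtained by adding *new* vertices, adding edges between new vertices, and extending each free half-edge to an edge that ends at a new vertex.

**Lemma 3.** *In a completion, if no new vertex lies within distance $r$ of $v$, then $L_r(v)=K_v$.*

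*Proof.* We show by induction on $k\le r$ that if $|w|=k$ and no new vertex lies within distance $k$ of $v$, then $w\in K_v\iff w\in L(v)$. The case $k=0$ is clear.

Let $w=xu$, with $x$ a letter. If $x\notin K_v$, both statements are false. Otherwise the half-edge $x$ at $v$ is fused with the half-edge $x^{-1}$ at an old vertex $v'$. The word $u$ has length less than $r$ and does not begin with $x^{-1}$. Hence
$$xu\in K_v\iff u\in K_{v'}\iff u\in L(v')\iff xu\in L(v).$$
The first equivalence holds because the two colours are opposite, and the second by induction. ∎

Write $f(c)$ for the number of free half-edges of colour $c$.

**Lemma 4.** *Every finite family of stars has a gluing such that*

1. *every connected component has at least two free half-edges;*
2. *$\min\{f(c),f(\bar c)\}\le1$ for every colour $c$.*

*Proof.* The empty gluing satisfies (1). Take a maximal gluing that satisfies (1). If (2) fails, there are four distinct free half-edges, $h_1,h_2$ of some colour $c$ and $k_1,k_2$ of colour $\bar c$.

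If some $h_i$ and $k_j$ lie in different components, fuse them. Each of the two components has another free half-edge, so (1) still holds. Otherwise all four lie in one component. Then fuse $h_1$ with $k_1$; the half-edges $h_2,k_2$ stay free, so again (1) holds. Both cases contradict maximality. ∎

For a function $\theta$ on patterns and a colour $c$, let $\theta(c)$ be the sum of $\theta(K)$ over the patterns $K$ whose star has a half-edge of colour $c$. A star has at most one such half-edge. Call $\theta$ *balanced* if $\theta(c)=\theta(\bar c)$ for all $c$.

## 3. Currents as measures on trees

Taking convex hulls identifies $\mathfrak C$ equivariantly with the set of nonempty subtrees $T\subseteq X$ in which all degrees are at least two. For a vertex $z$ of $X$, the set $\Omega_z=\{T:z\in T\}$ is compact and open. Prescribing the ball of $T$ of some radius about $z$ defines a clopen *cylinder* in $\Omega_z$, and these cylinders form a basis of its topology [KN, Propositions 3.3 and 4.16].

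In this section and the next, $\Gamma$ is the rose of the chosen basis. So $X$ is the Cayley tree, and we regard subtrees as sets of words. Put $\Omega=\Omega_1$. For each $r$, it is partitioned by the cylinders
$$[K]=\bigl\{T\in\Omega:\{w\in T:|w|\le r\}=K\bigr\},$$
where $K$ runs over the patterns of radius $r$. We need two simple facts.

**(a) For every subset current $\mu$, the function $\theta(K)=\mu[K]$ is balanced.**

Let $c=(x,P,Q)$. Then $\theta(c)$ is the measure of the set of trees that contain the edge from $1$ to $x$ and show $P$ behind it and $Q$ ahead of it, to depth $r-1$. Translation by $x^{-1}$ maps this set onto the corresponding set for $\bar c$.

**(b) For every connected core graph $\Delta$ there is a nontrivial finitely generated $H\le F$ with $\eta_H[K]=\#\{v:L_r(v)=K\}$ for all patterns $K$ of radius $r$.**

Choose a vertex $v_0$. Since $\Delta$ is folded, $H=\pi_1(\Delta,v_0)$ embeds in $F$, and the subtree $T=L(v_0)$ is the universal cover of $\Delta$, with deck group $H$ [St]. Since $H\backslash T=\Delta$ is a core graph, $H$ is nontrivial and finitely generated, and $T$ is the hull of $\Lambda(H)$. Thus $\eta_H=\sum_{Hg}\delta_{g^{-1}T}$.

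Now $g^{-1}T\in\Omega$ exactly when $g\in T$. The cosets $Hg$ with $g\in T$ are the vertices $v$ of $\Delta$, and $g^{-1}T=L(v)$. So $\eta_H|_\Omega=\sum_v\delta_{L(v)}$, which proves (b).

## 4. Proof of the density theorem

*Proof of Theorem 2.* Let $p$ be the number of patterns of radius $r$, let $q$ be the number of colours, and let $\beta$ be the number of words of length at most $r$. Put $\theta(K)=\mu[K]$.

**Round and glue.** Take $n(K)=\lfloor\theta(K)\rfloor+1$ stars of each type $K$, and glue them as in Lemma 4. For every colour we have $0\le n(c)-\theta(c)\le p$, and $\theta$ is balanced by (a). Half-edges of colours $c$ and $\bar c$ are used up in pairs, so
$$|f(c)-f(\bar c)|=|n(c)-n(\bar c)|\le p.$$
By Lemma 4(2), $f(c)\le p+1$. The total number $m$ of free half-edges therefore satisfies $2\le m\le q(p+1)$.

**Close up.** Let $a,b$ be distinct basis elements. Add a cycle of length $m$ labelled $a^m$, and assign its $m$ vertices bijectively to the free half-edges. Extend each free half-edge, with label $x$ say, to a path that ends at its assigned vertex:

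- if $x\ne a^{\pm1}$, use a single edge labelled $x$;
- if $x=a^{\pm1}$, use a path labelled $xb$ through one further new vertex.

These paths are reduced, end at distinct vertices of the cycle, and do not end in $a^{\pm1}$. So the resulting graph $\Delta$ is folded, and it is a completion with at most $2m$ new vertices. All its degrees are at least two. By Lemma 4(1), every component of the gluing has been joined to the cycle. Hence $\Delta$ is a connected core graph. Let $H$ be the subgroup given by (b).

**Count.** At most $2m\beta$ vertices lie within distance $r$ of a new vertex. Every other vertex $v$ is old and has $L_r(v)=K_v$, by Lemma 3. Since $n(K)$ counts the old vertices with $K_v=K$, and $\eta_H[K]$ counts the vertices with $L_r(v)=K$, we get $\sum_K|n(K)-\eta_H[K]|\le4m\beta$. Therefore
$$\sum_K\bigl|\mu[K]-\eta_H[K]\bigr|\le p+4\beta q(p+1)=:C_r.\qquad∎$$

*Proof of Theorem 1.* Let $\mu$ be a subset current. Apply Theorem 2 at radius $r$ to the current $rC_r\,\mu$, obtaining a subgroup $H_r$, and put $\mu_r=\eta_{H_r}/(rC_r)$. Then
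$$\sum_{K\text{ of radius }r}\bigl|\mu[K]-\mu_r[K]\bigr|\le 1/r.$$
A cylinder of smaller radius is a disjoint union of cylinders of radius $r$. So $\mu_r[K]\to\mu[K]$ for every pattern $K$, and $\mu_r(\Omega)\to\mu(\Omega)$.

Linear combinations of indicators of cylinders are uniformly dense in $C(\Omega)$. Hence $\int\varphi\,d\mu_r\to\int\varphi\,d\mu$ for every continuous $\varphi$ supported in $\Omega$. The translates of the clopen set $\Omega$ cover $\mathfrak C$, so every compactly supported continuous function is a finite sum of translates of such functions. By invariance, $\mu_r\to\mu$. ∎

## 5. Integral weights

Let $\Gamma$ be arbitrary again. We recall the terminology of [Ka].

A finite nondegenerate subtree of $X$ is *round* of grade $r$ if all its leaves are at distance $r$ from one vertex, its (unique) centre. It is *semi-round* of grade $r$ if all its leaves are at distance $r-\frac12$ from the midpoint of one of its edges. That edge divides a semi-round tree $J$ into two sides. An *extension* of $J$ on one side is obtained by adding a nonempty set of further edges of $X$ at each leaf on that side. It is round of grade $r$.

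An *occurrence* of a round tree $K$ in a core graph $\Delta$ is a label-preserving map $K\to\Delta$ that is bijective on outgoing edges at each vertex of $K$ other than the leaves.

**Theorem 5** (integral weight realization [Ka]). *Let $r\ge2$. Let $\theta$ be a nonzero $F$-invariant function from round trees of grade $r$ to $\mathbb Z_{\ge0}$. Suppose that for every semi-round tree of grade $r$, the sums of $\theta$ over its extensions on the two sides are equal. Then there is a core graph in which each round tree $K$ of grade $r$ has exactly $\theta(K)$ occurrences.*

The construction here is Kapovich's, with Lemma 3 as its verification.

*Proof.* Reading words from the centre identifies $F$-orbits of round trees with patterns. An occurrence of $K$ is determined by the image $v$ of the centre, and one exists at $v$ exactly when $L_r(v)=K$.

A colour $c=(x,P,Q)$ that occurs in some star describes a semi-round tree: an edge labelled $x$, with $P$ attached at its origin and $Q$ at its terminus. The patterns whose stars have the colour $c$ are its extensions on the origin side. Those with the colour $\bar c$ are its extensions on the other side. So the hypothesis says that $\theta$ is balanced.

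Take $\theta(K)$ stars of each type $K$. There are equally many half-edges of colours $c$ and $\bar c$, so we can fuse them all in pairs. The result is a core graph, and it is a completion with no new vertices. By Lemma 3, $L_r(v)=K_v$ for every vertex $v$. ∎

The last theorem answers [KN, Problem 10.11]. In [Ka] it is deduced from Theorem 5, but it needs no gluing.

**Theorem 6** ([Ka]). *Suppose a nonzero subset current $\mu$ gives integer mass to every cylinder, for some marking $F=\pi_1(\Gamma)$. Then $\mu=\eta_{H_1}+\dots+\eta_{H_k}$ for some nontrivial finitely generated subgroups $H_1,\dots,H_k\le F$.*

*Proof.* Fix a vertex $z$ of $X$. For each $r$, the cylinders of radius $r$ partition $\Omega_z$, and at most $\mu(\Omega_z)$ of them have positive mass. These partitions refine one another and separate points. So the support of $\mu$ meets $\Omega_z$ in a finite set. A small cylinder isolates each point of this set, so each has positive integer mass.

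Since $X$ has finitely many orbits of vertices, the support consists of finitely many orbits of trees. Thus $\mu$ is a finite sum, with repetitions, of measures $\sum_{gH\in F/H}\delta_{gT}$, where $T$ lies in the support and $H$ is its stabilizer.

It remains to see that such a measure is $\eta_H$ (compare [Sa]). For each $z$, the $H$-orbits of vertices of $T$ of the form $gz$ correspond bijectively to the translates $g^{-1}T$ that lie in $\Omega_z$. There are finitely many of these. So $H\backslash T$ is a finite graph, with all degrees at least two. Its fundamental group $H$ is therefore nontrivial and finitely generated, and $T$ is the hull of $\Lambda(H)$. Hence the measure is $\eta_H$. ∎
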